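\documentclass[11pt]{article}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the density of typical graphs \\ with a good edge-labelling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is good if its edges can be labelled with real numbers so that no two nondecreasing paths have the same first vertex and the same last vertex; other graphs are bad.
The densest good graphs on $n$ vertices are known to have $(1/2+o(1))n\log_2 n$ edges.
We show that for typical graphs the limit is exactly half of this.
If $\log_2 n\leq np\leq n^{o(1)}$, then with high probability the largest good subgraph of the random graph $G(n,p)$ has $(1/4+o(1))n\log_2 n$ edges.
The upper bound comes from a phase transition in the number of good graphs at this density.
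We also prove that the largest girth of a bad graph with maximum degree at most $\Delta$ is $\Theta(\Delta/\log\Delta)$.
This solves a problem of Mehrabian, Mitsche and Pra{\l}at up to a constant factor.
\end{abstract}

\section{Introduction}
Assign a real number to each edge of a simple graph.
The result is a \emph{good edge-labelling} if no two distinct nondecreasing paths have the same first vertex and the same last vertex.
Such labellings arose in the work of Bermond, Cosnard and P\'erennes~\cite{origin} on wavelength assignment.
Graphs that have one are called \emph{good}, and all other graphs are called \emph{bad}.

Ara\'ujo, Cohen, Giroire and Havet~\cite{gn} asked how many edges a good graph on $n$ vertices can have.
Mehrabian~\cite{mehrabian} proved the bound $n^{1+o(1)}$ for nearly regular graphs.
Mehrabian, Mitsche and Pra{\l}at~\cite{mmp} then proved the bound $\frac12 n\log_2 n$ for all graphs, which hypercubes attain.
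Both proofs show that a denser graph has more nondecreasing walks than ordered pairs of vertices.

Our main result is that typical graphs stop being good well before this happens.
For $n\leq m\leq n\log_2 n$ there are $n^{(1+o(1))m}$ graphs with $m$ edges on a given set of $n$ vertices.
We prove that for fixed $\epsilon>0$ and large $n$, the number of good ones is
$$
\begin{cases}
n^{(1+o(1))m} & \text{if } m\leq \left(\frac14-\epsilon\right)n\log_2 n,\\[2pt]
\text{at most } n^{(1-\epsilon^2/50)m} & \text{if } m\geq \left(\frac14+\epsilon\right)n\log_2 n.
\end{cases}
$$
No assumption is made on the degrees.
As a corollary, if $np\to\infty$ and $np\leq n^{o(1)}$, then with high probability the largest good subgraph of $G(n,p)$ has
$$(1+o(1))\,\frac n2\,\min\left\{np,\ \tfrac12\log_2 n\right\}$$
edges.
The formula fails for $np=n^{\alpha}$ with any fixed $0<\alpha<1$.
The constant is the one suggested by the birthday paradox.
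The difficulty is that the subgraph and its labelling are chosen after the random graph is seen, whereas in the work on random temporal graphs (see, e.g.,~\cite{bkl,crrz}) the labels are random too.

Mehrabian~\cite{mehrabian} also showed that bad graphs can have arbitrarily large girth, answering a question of Bode, Farzad and Theis~\cite{bft}, and that this is impossible if the degrees are bounded.
Let $g(\Delta)$ be the largest girth of a bad graph with maximum degree at most $\Delta$.
The best previous upper bound was $40\Delta$, and improving the dependence on $\Delta$ was proposed as a problem in~\cite{mmp}.
We prove that
$$(2-o(1))\frac{\Delta}{\log_2\Delta}\leq g(\Delta)\leq (4+o(1))\frac{\Delta}{\ln\Delta}.$$
The lower bound is a second corollary of the main result, and the upper bound has a short separate proof.
We do not determine the leading constant.

\section{The Proofs}
Unless stated otherwise, graphs have vertex set $\{1,\dots,n\}$ and $n$ is sufficiently large.
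We write $L=\log_2 n$.
Breaking ties keeps a labelling good, so we assume that all labels are distinct.
Following~\cite{mehrabian}, call a walk \emph{nice} if its labels increase; a single vertex counts as a nice walk.
A nice walk that repeats a vertex contains a nice cycle $v_0v_1\dots v_kv_0$, which gives two increasing paths from $v_0$ to $v_k$.
Hence a labelling is good if and only if there is at most one nice walk from $x$ to $v$ for all vertices $x$ and $v$, equal or not.

Let $R(v)$ be the set of vertices from which there is a nice walk to $v$.
Say $v$ and $w$ \emph{clash} if $R(v)\cap R(w)\neq\emptyset$.
Equal or adjacent vertices always clash.
Suppose we add an edge $vw$ to a graph with a good labelling, and give it a label larger than all the others.
Then $R(v)$ and $R(w)$ are both replaced by their union, and the labelling stays good if and only if $v$ and $w$ did not clash.

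A \emph{funnel} is a rooted tree in which the path from each vertex to the root is nice.
Part (a) of the first lemma is essentially the theorem of~\cite{mmp}.

\begin{lemma}\label{lem:basic}
Let $G$ be a graph with $m$ edges and a good labelling.
\begin{enumerate}
\item[(a)] We have $m\leq nL/2$. If $s$ is a positive integer and $m\geq \frac12 n\log_2 s$, then $G$ contains a funnel with $s$ vertices.
\item[(b)] If the increasing list of the edges can be cut into $k$ matchings, then every vertex clashes with at most $4^k$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Add the edges in increasing order.
Since $(a+b)^2\geq 4ab$, each edge multiplies $\prod_v|R(v)|$ by at least $4$.
So in the end $4^{m/n}\leq |R(v)|\leq n$ for some $v$.
By their uniqueness, the nice walks to $v$ form a funnel on $R(v)$.
Deleting leaves other than the root gives funnels of all smaller orders, which proves (a).
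In (b), a nice walk uses at most one edge of each matching.
Thus at most $2^k$ nice walks end at a given vertex, and at most $2^k$ start there.
\end{proof}

To count good graphs we shall describe them together with their labellings.
We cannot afford a factor $m!$ for the order of the edges, and the next lemma avoids it.
Two labellings of a graph are \emph{similar} if they put every two adjacent edges in the same order.
Similar labellings have the same nice walks.

\begin{lemma}\label{lem:list}
Let $G$ be an edge-labelled graph with $m$ edges.
There are a list $v_1w_1,\dots,v_mw_m$ of its edges and a binary string $\sigma$ of length $n+2m$ such that adjacent edges are listed in increasing order, and each $v_i$ can be computed from $\sigma,w_1,\dots,w_{i-1}$ by a rule that depends only on $n$ and $m$.
In particular, up to similarity there are at most $2^n(4n)^m$ edge-labelled graphs with $m$ edges.
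\end{lemma}
\begin{proof}
Call an unlisted edge \emph{available} if, at each of its ends, it has the smallest label among the unlisted edges.
The available edges form a matching, which is nonempty until the list is complete.
We maintain a set $A$ consisting of one end of each available edge.
The first $n$ bits of $\sigma$ describe the initial set $A$.

In step $i$, let $v_i=\min A$, list the available edge $v_iw_i$, and remove $v_i$ from $A$.
The other available edges stay available, and every newly available edge contains exactly one of $v_i$ and $w_i$.
Insert into $A$ those of $v_i,w_i$ that lie on newly available edges, and record this with the next two bits of $\sigma$.
\end{proof}

Fix $\epsilon\in(0,1/4]$, and let
$$N=n^{\epsilon/20},\qquad s=\lceil N^5\rceil .$$
Let $G$ be a graph with a good labelling.
Passing to a similar labelling, we may assume that the list from Lemma~\ref{lem:list} is increasing.
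We go through the list and classify the edges as early, predictable or late.
There will be only about $nL/4$ early edges, and the other two kinds will have short descriptions.

During the process every vertex $v$ holds a column vector $p_v\in\mathbb{R}^n$, which initially is the $v$th unit vector.
We also keep an $n\times n$ matrix $K$, initially zero, and a set of \emph{ripe} vertices, initially empty.
Call a number \emph{small} if it is at most $n^{-1/2}$.
The next edge $e=vw$ is treated as follows.
\begin{enumerate}
\item If $v$ and $w$ are both ripe, then $e$ is \emph{late}, and nothing changes.
\item Otherwise, if $p_v^{T}Kp_w>N/n$, then $e$ is \emph{predictable}, and nothing changes.
\item Otherwise $e$ is \emph{early}. Let
$$K_e=p_vp_w^{T}+p_wp_v^{T},\qquad c_e=\frac{p_v+p_w}{2}.$$
Add $K_e$ to $K$, and replace both $p_v$ and $p_w$ by $c_e$.
If the small entries of $c_e$ sum to at least $1/L$, then each end $u$ of $e$ that was not ripe becomes ripe.
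In that case let $f_u$ be the vector obtained from $c_e$ by keeping the small entries and setting the others to zero.
\end{enumerate}
The matrix with columns $p_1,\dots,p_n$ is doubly stochastic at all times.
The support of $p_v$ is the set $R(v)$ in the graph of the early edges seen so far.
Since the labelling is good, the two vectors averaged at an early edge have disjoint supports.

\begin{lemma}\label{lem:early}
There are at most $nL/4+2n$ early edges.
Moreover, at any time and for any $v$, at most $nL/N$ vertices $w$ satisfy $p_v^TKp_w>N/n$.
\end{lemma}
\begin{proof}
Consider an early edge $vw$ and an index $x$ with $a=p_v(x)+p_w(x)>0$.
The edge replaces the two entries $a,0$ by $a/2,a/2$.
So it increases the entropy of the probability distribution $(p_1(x),\dots,p_n(x))$ by exactly $a$ bits.
The sum of row $x$ of $K_{vw}$ is also $a$.
Hence each row sum of $K$ is the entropy of a distribution on $n$ points, and is at most $L$.
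It follows that $\sum_w p_v^TKp_w=p_v^TK\mathbf{1}\leq L$.
All terms are nonnegative, so the second statement holds.

For the first statement, let
$$\Phi=\sum_{v,x}p_v(x)\min\left\{\log_2\frac{1}{p_v(x)},\ \frac L2\right\},$$
where zero entries are ignored.
Then $0\leq\Phi\leq nL/2$, and an early edge $e$ increases $\Phi$ by at least twice the sum of the entries of $c_e$ that are not small.
At most $n$ early edges make a vertex ripe.
Every other early edge has an end that remains unripe, so it increases $\Phi$ by at least $2(1-1/L)$.
The number of early edges is therefore at most
$$n+\frac{nL}{4(1-1/L)}\leq \frac{nL}{4}+2n.$$
\end{proof}

Leaving out the predictable edges has the following effect on the vectors $f_u$.
In the rest of the argument, ripe means ripe at the end of the process.

\begin{lemma}\label{lem:core}
Summing over all ordered pairs of ripe vertices, we have
$$\sum_{u,u'}\langle f_u,f_{u'}\rangle^2\leq 3NL.$$
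\end{lemma}
\begin{proof}
Let $M(x,y)=\sum_u f_u(x)f_u(y)$.
The sum in question equals $\sum_{x,y}M(x,y)^2$.
Call $h$ a \emph{child} of the early edge $e$ if $h$ is the next early edge at one of the ends of $e$.
Each early edge has at most two children, and makes at most two vertices ripe.

First let $x=y$.
Every nonzero value $c_h(x)$ has the form $2^{-j}$ with $j\geq1$.
If $j=1$, then $h$ is the first early edge at $x$.
If $j>1$, then $h$ is a child of an edge $e$ with $c_e(x)=2^{-j+1}$.
So at most $2^{j-1}$ edges $h$ have $c_h(x)=2^{-j}$, and at most $2^j$ vertices $u$ have $f_u(x)=2^{-j}$.
The entries of $f_u$ are small, hence
\begin{equation}\label{eq:diagonal}
M(x,x)\leq\sum_{j:\ 2^{-j}\leq n^{-1/2}}2^j4^{-j}\leq 2n^{-1/2}.
\end{equation}

Now fix $x\neq y$.
Suppose that $f_u(x)f_u(y)>0$, and let $h$ be the edge that made $u$ ripe.
If $K_h(x,y)=0$, then one of the two vectors averaged at $h$ has both $x$ and $y$ in its support.
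This is not a unit coordinate vector, so it equals $c_{h'}$ for an edge $h'$ of which $h$ is a child.
We then have $c_h(x)=c_{h'}(x)/2$ and $c_h(y)=c_{h'}(y)/2$.
Going back in this way, after some number $j\geq0$ of steps we reach an edge $e$ with $K_e(x,y)>0$.
Assign $u$ to $e$.
Since the vectors averaged at $e$ have disjoint supports, $K_e(x,y)=4c_e(x)c_e(y)$, and so
$$4^{-j-1}K_e(x,y)=f_u(x)f_u(y)\leq \frac1n.$$

Let $M_e(x,y)$ be the contribution to $M(x,y)$ of the vertices assigned to $e$.
At most $2^{j+1}$ vertices reach $e$ in $j$ steps.
Thus $M_e(x,y)\leq\sum_j2^{-j-1}K_e(x,y)$, where the sum is over those $j\geq 0$ for which $4^{-j-1}K_e(x,y)\leq 1/n$.
This gives the two bounds
$$M_e(x,y)\leq K_e(x,y)\qquad\text{and}\qquad M_e(x,y)^2\leq \frac4n K_e(x,y).$$
The entries of $K_e$ sum to $2$, so the second bound gives $\sum_{x\neq y}M_e(x,y)^2\leq 8/n$.
Since $e=vw$ is not predictable, the first bound gives
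$$\sum_{e'\text{ before }e}\ \sum_{x\neq y}M_e(x,y)M_{e'}(x,y)\leq 2p_v^TKp_w\leq\frac{2N}{n},$$
where $p_v$, $p_w$ and $K$ are taken just before $e$ is treated.
There are at most $nL/2$ edges.
Expanding $M(x,y)^2=\left(\sum_eM_e(x,y)\right)^2$ for $x\neq y$, and using (\ref{eq:diagonal}) for $x=y$, we get
$$\sum_{x,y}M(x,y)^2\leq 4+\frac{nL}{2}\left(\frac8n+\frac{4N}{n}\right)\leq 3NL.$$
\end{proof}

Let $Q$ be the graph on the ripe vertices in which distinct $u$ and $u'$ are adjacent if $\langle f_u,f_{u'}\rangle>0$.
The vector $c_e$ is determined by the vectors of the preceding early edges at the two ends of $e$.
Also, $f_u$ comes from the first early edge at $u$ whose small entries sum to at least $1/L$.
Hence $Q$ depends only on the graph of early edges and on the similarity class of its labelling.

\begin{lemma}\label{lem:trees}
Every funnel with $s$ vertices that consists of late edges has a vertex set that is independent in $Q$.
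There are at most $(3n/N)^s$ trees whose vertex set is an independent set of size $s$ in $Q$.
\end{lemma}
\begin{proof}
All vertices of such a funnel are ripe.
Suppose two of them, $u$ and $u'$, have $f_u(x)f_{u'}(x)>0$ for some $x$.
There is a nice walk from $x$ to $u$ that uses only early edges treated by the time $u$ became ripe.
All late edges at $u$ come after this time, so the walk extends through the funnel to a nice walk from $x$ to the root.
The same holds for $u'$.
The early parts of these two walks end at different vertices, so the walks are distinct, a contradiction.

For the second statement, let $C$ be a set of at least $n/N$ ripe vertices.
The entries of $\sum_{u\in C}f_u$ sum to at least $|C|/L$, so
$$\sum_{u,u'\in C}\langle f_u,f_{u'}\rangle=\Big\|\sum_{u\in C}f_u\Big\|_2^2\geq\frac{|C|^2}{nL^2}.$$
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:core}, the number of nonzero terms on the left is at least
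$$\frac{|C|^4}{3Nn^2L^5}\geq\frac{|C|^2}{3N^3L^5}\geq\frac{|C|^2}{N^4}.$$
Hence some closed neighbourhood in $Q[C]$ has at least $|C|/N^4$ vertices.

We now use the method of Kleitman and Winston~\cite{kw} (see also~\cite{samotij}).
Given an independent set $I$, start with $C=V(Q)$.
While $|C|\geq n/N$, consider the smallest vertex $u$ of maximum degree in $Q[C]$.
If $u\notin I$, delete $u$ from $C$.
If $u\in I$, record $u$ and delete its closed neighbourhood from $C$.
Each recorded vertex multiplies $|C|$ by at most $1-N^{-4}$, so at most $q=N^4\ln N+1$ vertices are recorded.
The set of recorded vertices determines the whole run, and the final set $C$ contains the rest of $I$.
So the number of independent sets of size $s$ is at most
$$\sum_{0\leq j\leq q}n^j\,\frac{(n/N)^{s-j}}{(s-j)!}\leq\frac{(n/N)^s}{s!}\sum_{0\leq j\leq q}(sN)^j=\frac{(n/N)^s}{s!}\,e^{o(s)}.$$
Each of them is the vertex set of $s^{s-2}\leq e^ss!$ trees, which proves the bound.
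\end{proof}

We are ready for the main result.

\begin{theorem}\label{thm:main}
Let $\epsilon>0$, let $n$ be sufficiently large, and let $m\geq(1/4+\epsilon)n\log_2n$.
Then at most $n^{(1-\epsilon^2/50)m}$ graphs on $\{1,\dots,n\}$ with $m$ edges are good.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:basic} we may assume that $m\leq nL/2$ and $\epsilon\leq1/4$.
Let $r=\epsilon nL/4$, so that $\epsilon m/2\leq r\leq m$.
For each good graph with $m$ edges, fix a good labelling and classify the edges as above.

First we count the graphs with at least $r$ predictable edges.
Specify the string $\sigma$ of Lemma~\ref{lem:list} and the positions of the predictable edges in the list, and then specify $w_1,\dots,w_m$ in turn.
When we come to $w_i$, we know $v_i$ and the current state of the process.
If $v_iw_i$ is predictable, then Lemma~\ref{lem:early} leaves at most $nL/N$ choices for $w_i$.
So the number of these graphs is at most
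\begin{equation}\label{eq:first}
2^n8^mn^m(L/N)^r.
\end{equation}

Every other graph has at least $3r-2n$ late edges, by Lemma~\ref{lem:early}.
From the late edges, remove edge-disjoint funnels with $s$ vertices for as long as possible, and let $t$ be their number.
By Lemma~\ref{lem:basic}, the number of late edges left over is less than
$$\frac n2\log_2s\leq\frac n2\left(\frac{\epsilon L}{4}+1\right)=\frac{r+n}{2}.$$
Hence $(s-1)t\geq r$.
Let $m_1$ be the number of early edges, and let $m_2=m-m_1-(s-1)t$.

To specify the graph, we first give $m_1$ and $m_2$.
We then give the early edges with their labelling up to similarity, in at most $2^n(4n)^{m_1}$ ways.
This determines $Q$.
By Lemma~\ref{lem:trees}, each funnel can now be chosen in at most $(3n/N)^s\leq(6n/N)^{s-1}$ ways, where we used $3n\leq 2^{s-1}$.
The remaining edges can be chosen in at most $2^n(4n)^{m_2}$ ways.
So the number of these graphs is at most
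\begin{equation}\label{eq:second}
(m+1)^24^n6^mn^mN^{-r}.
\end{equation}
Since $N^r\geq n^{\epsilon^2m/40}$, the sum of (\ref{eq:first}) and (\ref{eq:second}) is at most $n^{(1-\epsilon^2/40+o(1))m}$.
\end{proof}

The next lemma shows that the constant $1/4$ cannot be lowered.
Part (a), with $k=\lfloor(1-\epsilon)L/2\rfloor$, gives at least $n^{(1-o(1))m}$ good graphs with $m$ edges for every $m\leq(1/4-\epsilon)nL$.

\begin{lemma}\label{lem:greedy}
Fix $\epsilon\in(0,1)$.
Let $2\leq k\leq L$ and $m\leq k\lfloor(1-\epsilon)n/2\rfloor$ be positive integers, and consider the graphs with $m$ edges and maximum degree at most $k$.
\begin{enumerate}
\item[(a)] If $4^k\leq n^{1-\epsilon}$, then at least $\left(\frac{\epsilon n}{2L}\right)^m$ of them are good.
\item[(b)] If $g$ is a positive integer and $k^g\leq n^{1-\epsilon}$, then at least $\left(\frac{\epsilon n}{2L}\right)^m$ of them have girth larger than $g$.
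\end{enumerate}
\end{lemma}
\begin{proof}
Build matchings of size $\lfloor(1-\epsilon)n/2\rfloor$ one after another, label the edges in order of arrival, and stop after $m$ edges.
In each step, join the smallest vertex $v$ not covered by the current matching to another uncovered vertex $w$.
For (a), require that $w$ does not clash with $v$.
For (b), require that $w$ has distance at least $g$ from $v$.
These requirements exclude at most $4^k$ and $k^g$ vertices, respectively.
So there are always at least $\epsilon n-n^{1-\epsilon}\geq\epsilon n/2$ choices for $w$, and the final graph has the required property.
A run is determined by the final graph and the assignment of its edges to the matchings.
Hence each graph arises at most $k^m\leq L^m$ times.
\end{proof}

\begin{corollary}\label{cor:random}
If $np\to\infty$ and $np\leq n^{o(1)}$, then with high probability the largest good subgraph of $G(n,p)$ has
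$$(1+o(1))\,\frac n2\,\min\left\{np,\ \tfrac12\log_2 n\right\}$$
edges.
\end{corollary}
\begin{proof}
Fix a small $\epsilon>0$, and let $m=\lceil(1/4+\epsilon)nL\rceil$.
By Theorem~\ref{thm:main}, the expected number of good subgraphs with $m$ edges is at most $(pn^{1-\epsilon^2/50})^m=o(1)$.
Subgraphs of good graphs are good, and with high probability $G(n,p)$ has $(1+o(1))n^2p/2$ edges.
This proves the upper bound.

For the lower bound, let $d=\min\{np,(1/2-\epsilon)L\}$.
Let $\lambda$ be a large constant, $D=\lfloor(1+\epsilon)\lambda\rfloor$ and $t=\lfloor d/\lambda\rfloor$.
Then $4^{tD}\leq n^{1-\epsilon}$.
We may assume that $G(n,p)$ contains independent copies $G_1,\dots,G_t$ of $G(n,\lambda/n)$.
Starting from the empty graph $H_0$, we construct graphs $H_i\subseteq G_1\cup\dots\cup G_i$ with good labellings, such that the increasing list of the edges of $H_i$ can be cut into $iD$ matchings.

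Given $H_{i-1}$, delete every edge of $G_i$ that
\begin{itemize}
\item meets a vertex of degree at least $D$ in $G_i$, or
\item lies on a cycle of $G_i$ of length at most $2D+1$, or
\item lies on a path of $G_i$ of length at most $2D+1$ whose ends clash in $H_{i-1}$.
\end{itemize}
By Vizing's theorem the remaining edges form $D$ matchings, and by the third rule none of these edges is in $H_{i-1}$.
Add the matchings to $H_{i-1}$ one after another, with increasing labels, to obtain $H_i$.

Suppose that the ends of a new edge $vw$ clash when it is about to be added, so that there are nice walks from some $x$ to $v$ and to $w$.
The initial parts of these walks in $H_{i-1}$ end at vertices $u$ and $u'$ that clash in $H_{i-1}$.
Their other parts have at most $D$ edges each.
Together with $vw$ they form a nonbacktracking walk from $u$ to $u'$ of length at most $2D+1$, using only undeleted edges of $G_i$.
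This walk is a path or contains a cycle, and both possibilities were excluded.
So the labelling of $H_i$ is good.

If $\lambda$ is large enough, then by Chebyshev's inequality the first rule deletes at most $\epsilon^2\lambda n/4$ edges of $G_i$ in expectation.
By Lemma~\ref{lem:basic}, at most $n^{2-\epsilon}$ pairs clash in $H_{i-1}$, and these pairs are independent of $G_i$.
So the other two rules delete $O(n^{1-\epsilon})$ edges in expectation.
By Markov's inequality, with probability at least $1-\epsilon$ we delete at most $\epsilon t\lambda n/2$ edges in all.
With high probability the graphs $G_i$ have $(1+o(1))t\lambda n/2$ edges in all, and $t\lambda=(1+o(1))d$.
Since $\epsilon$ is arbitrary, the lower bound follows.
\end{proof}

The condition $np\leq n^{o(1)}$ cannot be dropped.
Let $np=n^\alpha$ with $0<\alpha<1$ fixed.
Take $2^j=\Theta(np/L^3)$ disjoint blocks of $b=\lfloor n/2^j\rfloor$ vertices, indexed by $\{0,1\}^j$.
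By Corollary~\ref{cor:random}, with high probability almost all blocks contain good subgraphs with $(1/4-o(1))b\log_2b$ edges.
With high probability, any two blocks are also joined by a matching of size at least $(1-1/L)b$, since the failure probability for one pair is at most $4^be^{-pb^2/L^2}=e^{-\Omega(bL)}$.
Add such matchings along the edges of the cube $\{0,1\}^j$, one direction at a time, with increasing labels.
The ends of a new edge never clash, so we get a good subgraph with $\left(\frac{1+\alpha}{4}-o(1)\right)nL$ edges.

\begin{corollary}\label{cor:girth}
For every $\epsilon>0$ and every sufficiently large $\Delta$, some bad graph has maximum degree at most $\Delta$ and girth at least $(2-\epsilon)\Delta/\log_2\Delta$.
\end{corollary}
\begin{proof}
We may assume that $\epsilon<1$. Let $\delta=\epsilon/6$ and
$$n=\left\lfloor4^{(1-2\delta)\Delta}\right\rfloor,\qquad m=\Delta\left\lfloor\frac{(1-\delta)n}{2}\right\rfloor,\qquad g=\left\lfloor\frac{(1-\delta)L}{\log_2\Delta}\right\rfloor.$$
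For large $\Delta$ we have $\Delta\leq L$ and $m\geq(1+\delta)nL/4$.
By Lemma~\ref{lem:greedy}(b), at least $n^{(1-o(1))m}$ graphs with $m$ edges have maximum degree at most $\Delta$ and girth at least $g+1\geq(2-\epsilon)\Delta/\log_2\Delta$.
By Theorem~\ref{thm:main}, almost all of them are bad.
\end{proof}

It remains to show that Corollary~\ref{cor:girth} is tight up to a constant factor.
As in~\cite{mehrabian}, we apply the Lov\'asz Local Lemma to a random labelling.
The events there are long increasing paths.
We use cycles instead, through the criterion of~\cite{bft} that a labelling is good if every cycle has at least two local minima.
The next theorem gives $g(\Delta)\leq(4+o(1))\Delta/\ln\Delta$.

\begin{theorem}\label{thm:maxdeg}
Let $\Delta\geq2$ and $h$ be positive integers with
$$\Delta^h\geq(\Delta+1)e^{2\Delta+2}.$$
Then every graph with maximum degree at most $\Delta$ and girth larger than $2h$ is good.
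\end{theorem}
\begin{proof}
Give the edges independent uniform labels from $[0,1]$.
If the labelling is not good, take two distinct nice paths with the same first and last vertices and with minimum total length.
They are internally disjoint, so they form a cycle with only one local minimum.
For a cycle $C$ of length $\ell$, let $A_C$ be the event that $C$ has only one local minimum.
When $A_C$ holds, the path left by removing the largest edge of $C$ first decreases and then increases, which allows $2^{\ell-2}$ orders.
Thus
$$\Pr(A_C)\leq\frac{2^{\ell-2}}{(\ell-1)!}.$$
Let $x_C=(1+1/\Delta)^\ell\,2^{\ell-2}/(\ell-1)!$.

Fix an edge $f$ and a direction for it.
Two vertices are joined by at most one path of length $h$.
So a cycle of length $\ell$ that starts with $f$ is determined by its first $\ell-h$ edges, and there are at most $\Delta^{\ell-h-1}$ such cycles.
Therefore
$$\sum_{C\ni f}x_C\leq\Delta^{-h}\sum_{\ell\geq1}\frac{(2\Delta+2)^{\ell-1}}{(\ell-1)!}=\Delta^{-h}e^{2\Delta+2}\leq\frac{1}{\Delta+1}.$$
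It follows that every $x_C$ is less than $1$, and that $\prod_{C\ni f}(1-x_C)\geq(1+1/\Delta)^{-1}$ for every edge $f$.
Writing $C'\sim C$ when two cycles share an edge, we obtain
$$\Pr(A_C)\leq x_C\left(1+\frac1\Delta\right)^{-\ell}\leq x_C\prod_{C'\sim C}(1-x_{C'}).$$
The event $A_C$ is mutually independent of the events $A_{C'}$ with $C'\not\sim C$.
These are the hypotheses of the general Local Lemma~\cite[Lemma~5.1.1]{alon}.
So with positive probability no event $A_C$ occurs, and then the labelling is good.
\end{proof}

\end{document}
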